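\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{MM}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\EXP}{\textnormal{\textsc{ExpTime}}}
\newcommand{\fc}{\rightsquigarrow}
\newcommand{\dn}{{\downarrow}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\out}{\mathit{out}}
\newcommand{\eod}{\hfill$\Box$}

\title{Deciding Finiteness of Bottom-Up Evaluation\\ under Finiteness and Monotonicity Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

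\begin{abstract}
A logic program with function symbols may have an infinite minimum model, and it is undecidable whether this happens. The classical way to analyze such a program replaces each function symbol by an infinite relation, described by finiteness constraints and monotonicity constraints. One then asks whether the resulting Datalog query is finite on every database that satisfies the constraints. Sagiv and Vardi left the decidability of this question open in 1989, already for finiteness constraints alone.

We prove that the question is decidable, and \EXP-complete, for arbitrary Datalog programs and both kinds of constraints. The same holds for the inference of finiteness constraints on derived predicates. The proof characterizes finiteness by a game on a finite graph with an $\omega$-regular winning condition. For logic programs with function symbols we obtain a termination criterion that is complete for the relational abstraction. It can start from the limited arguments found by any other sound criterion, and it recognizes programs whose models have no primitive recursive size bound.
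\end{abstract}

\section{Introduction}

Function symbols let logic programs work with lists, trees and numbers. Their price is that bottom-up evaluation may produce new atoms forever. As termination is undecidable, research has concentrated on decidable sufficient conditions. Examples are the finite domain \cite{CCIL08}, argument-restricted \cite{LL09}, bounded \cite{GMT13} and rule-bounded \cite{CGMT16} programs, and the $\Gamma$-acyclic and safe programs of Calautti, Greco, Spezzano and Trubitsyna \cite{CGST15}, whose paper is our starting point.

Two facts about terms recur in termination arguments. A function symbol builds finitely many terms from finitely many arguments, and a term has finitely many subterms. A syntactic criterion recognizes some ways of combining these facts, but the combinations can be intricate.

\begin{example}\label{ex:ack}
The following program $P_{\ref{ex:ack}}$ evaluates Ackermann's function on the pairs stored in the base predicate $\mathtt{input}$:
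\[
\begin{array}{l}
r_0:\ \mathtt{call(M,N) \leftarrow input(M,N).}\\
r_1:\ \mathtt{call(M,s(0)) \leftarrow call(s(M),0).}\\
r_2:\ \mathtt{call(s(M),N) \leftarrow call(s(M),s(N)).}\\
r_3:\ \mathtt{call(M,U) \leftarrow call(s(M),s(N)),\ ack(s(M),N,U).}\\
r_4:\ \mathtt{ack(0,N,s(N)) \leftarrow call(0,N).}\\
r_5:\ \mathtt{ack(s(M),0,R) \leftarrow call(s(M),0),\ ack(M,s(0),R).}\\
r_6:\ \mathtt{ack(s(M),s(N),R) \leftarrow call(s(M),s(N)),\ ack(s(M),N,U),\ ack(M,U,R).}
\end{array}
\]
The recursion is nonlinear, computed values are fed back into calls, and the size of the minimum model has no primitive recursive bound. Still, the two facts above suffice to prove termination (Example~\ref{ex:ack2}). \eod
\end{example}

Is there an algorithm that recognizes \emph{every} program whose termination follows from such facts? This question goes back to the early work on deductive databases. Ramakrishnan, Bancilhon and Silberschatz \cite{RBS87} modeled function symbols by infinite base relations. A \emph{finiteness constraint} says that some arguments of a relation determine another one up to finitely many choices. A \emph{monotonicity constraint} says that one argument is smaller than another. The \emph{finiteness problem}, traditionally called the safety problem, asks whether a Datalog query has finitely many answers on every database that satisfies the constraints. We avoid the word ``safe'', which has a different meaning in \cite{CGST15}.

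The closest earlier work is by Sagiv and Vardi \cite{SV89}, who considered finiteness constraints. They split finiteness into two properties: each iteration yields finitely many atoms, and finitely many iterations suffice. They proved the first decidable and the second undecidable. They also decided finiteness for monadic programs, and proved it undecidable when functional dependencies replace finiteness constraints. They left the general problem open. A stronger property, superfiniteness, is decidable but misses some finite queries \cite{KRS88,Kif98}. Kifer \cite{Kif98} also records as open the decidability of inferring finiteness constraints. Monotonicity constraints have been used in sufficient tests \cite{RBS87,KRS96}, and their own inference is studied in \cite{BS89}. To our knowledge, the finiteness problem has remained open, with or without them.

\paragraph{Contribution.}
\begin{itemize}
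\item We prove that the finiteness problem is decidable and \EXP-complete (Theorem~\ref{th:main}). Arities and recursion are unrestricted. This answers the question of Sagiv and Vardi. The theorem also allows strict and non-strict monotonicity constraints, over orders in which every element has finitely many predecessors.
\item We show that the problem is polynomial when the arities, the number of variables per rule and the number of constants are bounded.
\item We prove that inferring finiteness constraints on derived predicates from constraints on base predicates is \EXP-complete (Corollary~\ref{cor:fc}).
\item We derive a termination criterion for programs with function symbols that is complete for the relational abstraction (Theorem~\ref{th:lp}).
\end{itemize}

Our proof uses several existing ideas. Reducing a boundedness question to an $\omega$-regular game, and then repeating a loop of a finite-memory strategy, is the method of Boja\'nczyk \cite{Boj15}, who builds on Colcombet and L\"oding \cite{CL08}. Infinite monotone chains of arguments come from size-change termination \cite{LJB01} and from the analysis of order constraints \cite{DD07,BV12}. Without monotonicity constraints, our problem is close to the boundedness problems over trees decided in \cite{CL10,BOW14}; we do not use those results. With strict monotonicity constraints, a value computed by one recursion can limit the length of another, as in Example~\ref{ex:ack}, so the bounds depend on each other. Our game is designed to handle this dependence.

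\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:growth} translates the problem to the natural numbers. Section~\ref{sec:game} defines the game and shows how to solve it. Sections~\ref{sec:sound} and~\ref{sec:complete} prove that the game characterizes finiteness. Section~\ref{sec:main} derives the main theorem, and Section~\ref{sec:lp} returns to function symbols.

\section{Logic Programs over Infinite Relations}\label{sec:prelim}

\paragraph{Syntax.}
A \emph{program} is a finite set of rules $A\leftarrow B_1,\dots,B_n$, where $n\ge0$ and $A,B_1,\dots,B_n$ are atoms. Every variable of the head must occur in the body. Predicates are either \emph{base} or \emph{derived}, and only derived predicates occur in heads. A \emph{Datalog program} may contain constants but no function symbols.

\paragraph{Semantics.}
A \emph{database} $D$ for a Datalog program $\PP$ consists of a domain, which contains the constants of $\PP$ as distinct elements, and a relation $e^D$ for each base predicate $e$. The domain and the relations may be infinite. The \emph{minimum model} $\MM(\PP\cup D)$ consists of the ground atoms that have a finite derivation tree.

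\paragraph{Constraints.}
Let $e$ be a base predicate of arity $n$, let $I\subseteq\{1,\dots,n\}$ and let $1\le i,j\le n$. A \emph{finiteness constraint} has the form $e:I\fc j$. A \emph{monotonicity constraint} has the form $e:i<j$ or $e:i\le j$.

\begin{definition}[Legal database]
A database $D$ is \emph{legal} for a finite set $\CC$ of constraints if the following hold.
\begin{enumerate}
\item For each $e:I\fc j$ in $\CC$ and each choice of values for the arguments in $I$, the tuples of $e^D$ with these values have finitely many different $j$-th components.
\item There is a partial order $\sqsubseteq$ on the domain, in which every element has finitely many predecessors, such that $a_i\sqsubset a_j$ (resp.\ $a_i\sqsubseteq a_j$) for each $e:i<j$ (resp.\ $e:i\le j$) in $\CC$ and each $(a_1,\dots,a_n)\in e^D$. \eod
\end{enumerate}
\end{definition}

The subterm order is an example of such an order. When $\CC$ contains only finiteness constraints, the second condition is vacuous and we are in the setting of \cite{SV89}. A relation is declared finite by the constraints $e:\emptyset\fc j$ for all $j$.

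\begin{definition}[Finiteness problem]
A derived predicate $g$ of a Datalog program $\PP$ is \emph{finite under} $\CC$ if $\MM(\PP\cup D)$ contains finitely many $g$-atoms for every legal $D$. The \emph{finiteness problem} is to decide this, given $\PP$, $\CC$ and $g$. \eod
\end{definition}

\paragraph{Automata and games.}
Besides K\"onig's lemma, we use three standard results.
\begin{itemize}
\item A nondeterministic B\"uchi automaton with $n$ states has an equivalent deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities. It can be built in time polynomial in this bound and the size of the alphabet \cite{Pit07}.
\item In a parity game with $n$ vertices and $d$ priorities, one of the players has a positional winning strategy, and the winner can be found in time $n^{O(d)}$ \cite{EJ91,Zie98}. Hence, in a game on a finite graph with an $\omega$-regular winning condition, one of the players has a winning strategy with finite memory.
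\item A sequence of $n^2$ distinct numbers has a monotone subsequence of length $n$ \cite{ES35}.
\end{itemize}

\section{Growth Programs}\label{sec:growth}

We first replace the unknown database by a single unknown function on $\Nat=\{0,1,\dots\}$.

\begin{definition}[Growth program]
A \emph{growth program} $\NN$ is a finite set of rules
\[
p(\bar X)\leftarrow p_1(\bar Y_1),\dots,p_n(\bar Y_n),\ \varphi \qquad (n\ge 0)
\]
with a distinguished predicate $\goal$. All predicates have the same arity $k\ge2$, and their arguments are numbered by $K=\{0,\dots,k-1\}$. Every argument is filled by a variable, and argument $0$ is always filled by the special variable $Z$. The formula $\varphi$ is built by conjunction and disjunction from \emph{true} and comparisons
\[
U<V,\qquad U\le V,\qquad V\le F(U),
\]
where $U,V$ are variables. Head variables need not occur in the body.

Let $F:\Nat\to\Nat$ be non-decreasing. An \emph{$F$-instance} of a rule is a map $\mu$ from its variables to $\Nat$ that satisfies $\varphi$ and $\mu(Z)=0$. An atom is \emph{$F$-derivable} if it has a finite derivation tree made of $F$-instances. We call $\NN$ \emph{limited} if, for every non-decreasing $F$, only finitely many atoms $\goal(0,n,0,\dots,0)$ are $F$-derivable. \eod
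\end{definition}

The \emph{width} $m$ of $\NN$ is the maximum of $k$ and the number of variables in a rule.

\begin{example}\label{ex:growth}
Consider the growth program
\[
\begin{array}{l}
\goal(Z,Y,Z)\leftarrow p(Z,Y,C),\ C\le F(Z).\\
p(Z,Y,C)\leftarrow p(Z,Y',C'),\ Y\le F(Y')\wedge C'<C.\\
p(Z,Y,C)\leftarrow Y\le F(Z).
\end{array}
\]
A derivation of a $\goal$-atom uses the second rule at most $F(0)$ times, so the program is limited. Without the comparison $C'<C$ it is not. \eod
\end{example}

\begin{proposition}\label{prop:red}
From $\PP$, $\CC$ and $g$ one can compute in polynomial time a growth program that is limited iff $g$ is finite under $\CC$. Its width is bounded by a function of the largest arity, the number of variables per rule and the number of constants of $\PP$.
\end{proposition}

\begin{proof}
Add the rules $\out(X_i)\leftarrow g(X_1,\dots,X_n)$ for $1\le i\le n$, where $\out$ is new. Then $g$ is finite iff $\out$ is. Replace the constants of $\PP$ by new variables $\bar C=C_1,\dots,C_l$. Give every derived atom the additional leading arguments $Z,\bar C$, and pad it with $Z$ to a common arity. Replace each base atom $e(U_1,\dots,U_n)$ by the conjunction $\varphi_e(\bar U)$ of
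\begin{itemize}
\item $U_j\le F(Z)\vee\bigvee_{i\in I}U_j\le F(U_i)$, for each $e:I\fc j$ in $\CC$, and
\item $U_i<U_j$ (resp.\ $U_i\le U_j$), for each $e:i<j$ (resp.\ $e:i\le j$) in $\CC$.
\end{itemize}
Finally, add the rule
\[
\goal(Z,Y,Z,\dots,Z)\leftarrow \out(Z,\bar C,Y,Z,\dots,Z),\ \bigwedge_i C_i\le F(Z)\wedge\bigwedge_{i<j}(C_i<C_j\vee C_j<C_i).
\]
Call the result $\NN$. For a non-decreasing $F$ and a tuple $\bar c$ of $l$ distinct numbers, let $D(F,\bar c)$ be the database with domain $\Nat$ in which the constants are identified with $\bar c$ and each $e$ consists of all tuples satisfying $\varphi_e$ with $Z=0$. This database is legal, with the usual order. By induction on derivations, $p(0,\bar c,\bar a,0,\dots,0)$ is $F$-derivable iff $p(\bar a)\in\MM(\PP\cup D(F,\bar c))$.

Suppose that infinitely many $\goal$-atoms are $F$-derivable. Only finitely many tuples $\bar c$ have all entries at most $F(0)$. So $\out$ is infinite on one of the legal databases $D(F,\bar c)$.

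Conversely, let $\out$ be infinite on a legal $D$. Restrict $D$ to a countably infinite set that contains the constants and supports derivations of infinitely many $\out$-atoms. This preserves legality. As every element has finitely many predecessors, we can list the domain so that each element comes after its predecessors. Hence we may assume that the domain is $\Nat$ and that $a\sqsubset a'$ implies $a<a'$. Let $\bar c$ be the numbers given to the constants. Define $F(a)$ as the maximum of $a$, the entries of $\bar c$, and all $a_j$ such that, for some $e:I\fc j$ in $\CC$, there is a tuple $(a_1,\dots,a_n)\in e^D$ with $a_i\le a$ for all $i\in I$. The maximum exists by legality, and $F$ is non-decreasing. Every relation of $D$ is contained in the corresponding relation of $D(F,\bar c)$, and the entries of $\bar c$ are at most $F(0)$. So $\NN$ is not limited.
\end{proof}

From now until Section~\ref{sec:main} we fix a growth program $\NN$ of arity $k$ and width $m$.

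\section{The Finiteness Game}\label{sec:game}

The game has two players. \emph{Builder} develops a derivation from the root downwards, and claims that its goal value is arbitrarily large. He reveals the order of the values but not the values themselves. \emph{Prover} follows one branch of the derivation, and she tries to refute the claim.

All preorders are total. We write $x\prec y$ if $x\preceq y$ and not $y\preceq x$. An \emph{initial segment} is a downward closed set, and a \emph{cut} is a nonempty proper initial segment. A cut $E$ \emph{separates $U$ from $V$} if $U\in E$ and $V\notin E$. It separates a set from $V$ if it separates every member of the set from $V$.

\begin{definition}[Position]
A \emph{position} is a triple $(p,\preceq,S)$. Here $p$ is a predicate, $\preceq$ is a preorder on $K$ in which $0$ is a least element, and $S=(S_y)_{y\in K}$ is a family of initial segments with $y\notin S_y$. An argument $y$ is \emph{disputed} if $S_y\ne\emptyset$.

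In the \emph{initial position} $p=\goal$, and the arguments other than $1$ are equivalent and strictly below $1$. Moreover, $S_1=K\setminus\{1\}$ and all other $S_y$ are empty. \eod
\end{definition}

Intuitively, Builder claims that each disputed $y$ is much larger than all arguments in $S_y$. During a round, we identify an argument of the head or of the chosen body atom with the variable that fills it whenever we compare it or test whether it belongs to a cut.

\begin{definition}[Round]
At position $(p,\preceq,S)$, Builder chooses a rule with head predicate $p$. He chooses a preorder on its variables, also written $\preceq$, which has $Z$ as a least element and induces the given preorder on the head. For each disputed $y$ he chooses a set $M_y$ of cuts of this preorder. The cuts in $\bigcup_y M_y$ are \emph{marked}. He must satisfy:
\begin{description}
\item[(B1)] for each disputed $y$, some cut in $M_y$ separates $S_y$ from $y$;
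\item[(B2)] the formula of the rule is true when $<$ and $\le$ are read as $\prec$ and $\preceq$, and $V\le F(U)$ is read as ``no marked cut separates $U$ from $V$''.
\end{description}
Prover then chooses a body atom. Let $p'$ be its predicate and $\preceq'$ the preorder induced on its arguments. She chooses $S'$ so that $(p',\preceq',S')$ is a position, and the next round starts there. She also assigns a head argument $\pi(u)$ to each argument $u$ of the body atom, and a disputed head argument $\sigma(v)$ to each $v$ that is disputed in the new position. For each such $v$, with $y=\sigma(v)$, she must satisfy:
\begin{description}
\item[(P1)] some cut in $M_y$ separates $S'_v$ from $v$;
\item[(P2)] for each $u\in S'_v$, we have $\pi(u)\in S_y$, and no cut in $M_y$ separates $\pi(u)$ from $u$.
\end{description}
A player who cannot move loses. In particular, Prover loses if Builder legally plays a rule without body atoms. \eod
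\end{definition}

A marked cut stands for a gap too wide for one application of $F$. The map $\sigma$ records why a new argument is large, and $\pi$ records why a new argument is small.

In an infinite play, round $t$ leads from the position at time $t$ to the position at time $t+1$. Its preorder compares the arguments at these two times. We omit the time from $S$, $\pi$ and $\sigma$ when it is clear.

\begin{definition}[Threads and chains]
A \emph{track} is a sequence $(z_t)_{t\ge t_0}$, where $z_t$ is an argument at time $t$. It \emph{rises} at $t$ if $z_t\prec z_{t+1}$, and \emph{falls} at $t$ if $z_{t+1}\prec z_t$. In either case the step is \emph{strict}.
\begin{itemize}
\item An \emph{upper thread} is a track $(y_t)$ of disputed arguments with $\sigma(y_{t+1})=y_t$. It is \emph{active} if it falls infinitely often.
\item A \emph{lower thread} is a track $(x_t)$ with $\pi(x_{t+1})=x_t$. It is \emph{active} if it rises infinitely often.
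\item A \emph{chain} is a track that never rises or never falls. It is \emph{strict} if it has infinitely many strict steps. \eod
\end{itemize}
\end{definition}

An active thread suggests that Builder is closing a wide gap in many small steps. Prover must answer by exhibiting a small counter that would run out first.

\begin{definition}[Winning condition]
A \emph{floor} is a sequence $(L_t)_{t\ge t_0}$, where $L_t$ is an initial segment of the arguments at time $t$, such that $\pi(L_{t+1})\subseteq L_t$ for all $t\ge t_0$ and some strict chain has $z_t\in L_t$ for all $t\ge t_0$. The floor lies \emph{below} an upper thread $(y_t)$ if $L_t\subseteq S_{y_t}$ for all large $t$. It lies \emph{below} a lower thread $(x_t)$ if $x_t\notin L_t$ for all large $t$.

Prover wins an infinite play iff every active thread has a floor below it. \eod
\end{definition}

This condition does not depend on any finite prefix of the play.

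\begin{example}
In Example~\ref{ex:growth}, suppose that Builder repeats the second rule with $Z\prec C'\prec C\prec Y'\prec Y$ and marks the cut between $C$ and $Y'$. Prover keeps $Y'$ disputed against $\{Z,C'\}$, with $\pi(Z)=Z$, $\pi(C')=C$ and $\pi(Y')=\sigma(Y')=Y$. The upper thread through $Y$ is active, and the sets $\{Z,C\}$ form a floor below it. If the comparison $C'<C$ is deleted, Builder can keep $C$ constant, and this floor disappears. \eod
\end{example}

\begin{theorem}\label{th:game}
$\NN$ is limited iff Prover has a winning strategy from the initial position.
\end{theorem}

The proof occupies Sections~\ref{sec:sound} and~\ref{sec:complete}.

\paragraph{Complexity.}
The winning condition quantifies universally over threads and existentially over floors. One exponential still suffices, because a thread is determined backwards by its current argument.

\begin{proposition}\label{prop:solve}
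One of the players has a winning strategy with finite memory. The winner can be found in time $|\NN|^{m^{O(1)}}$.
\end{proposition}

\begin{proof}
The game graph has size $|\NN|^{O(1)}2^{m^{O(1)}}$. Describe a round by a letter that consists of the preorder on the $2k$ old and new arguments, together with $S,S',\pi,\sigma$. There are $2^{k^{O(1)}}$ letters. Every thread extends backwards in a unique way, so it suffices to consider threads that start at time $0$.

Consider words that describe a play together with one thread and its kind. A B\"uchi automaton with $O(k^2)$ states checks that the thread is inactive or has a floor below it. For the first alternative, it guesses a time after which the thread no longer falls (if upper) or rises (if lower). For the second, it guesses a starting time, the direction of the chain, and at each time $z_t$ and a greatest element of $L_t$. It then checks the local conditions and that the chain has infinitely many strict steps. Let $\mathcal D$ be an equivalent deterministic parity automaton, with $2^{k^{O(1)}}$ states and $k^{O(1)}$ priorities.

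At each time at most $2k$ finite threads end in the current position, one for each kind and argument. A deterministic transducer with $2^{k^{O(1)}}$ states can therefore read the play and maintain the state of $\mathcal D$ on each of them. Let it output $\pi$, $\sigma$ and the priorities of these states. Builder wins iff $\mathcal D$ rejects some infinite thread. A B\"uchi automaton with $k^{O(1)}$ states checks this on the output, by guessing the thread and the priority that causes rejection. Determinize this automaton and compose it with the transducer.

The result is a deterministic parity automaton for Builder's winning plays, with $2^{k^{O(1)}}$ states and $k^{O(1)}$ priorities. Its product with the game graph is a parity game. Both claims now follow from the results quoted in Section~\ref{sec:prelim}.
\end{proof}

\section{Winning Strategies for Prover}\label{sec:sound}

In this section we assume that Prover wins, and show that $\NN$ is limited. Fix a non-decreasing $F$ and a winning strategy with finite memory. Let $Q$ be the finite set of pairs of a position and a memory state that occur at the start of a round in plays following the strategy. Let $q_0$ be the initial pair.

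A \emph{round from $q$ to $q'$} is a legal move of Builder at $q$, together with the answer of the strategy, leading to $q'$. The answer exists because the strategy is winning. Every infinite sequence of consecutive rounds is a suffix of a play following the strategy, and so satisfies Prover's winning condition.

A \emph{valuation} of a set of arguments at $q$ is a map $\nu$ from this set to $\Nat$ such that $\nu(z)\le\nu(z')$ iff $z\preceq z'$. Valuations $\nu$ at $q$ and $\nu'$ at $q'$ \emph{fit} a round from $q$ to $q'$ if $\nu(x)$ and $\nu'(u)$, whenever defined, compare exactly as $x$ and $u$ do in that round. We write $\dn x$ for $\{z\in K: z\preceq x\}$.

\subsection{Lower threads}

The first lemma says that values stay bounded if each of them is bounded in terms of its $\pi$-image.

\begin{lemma}\label{lem:lower}
Let $H:\Nat\to\Nat$ be non-decreasing. Let $\GG_H$ be the directed graph whose vertices are the triples $(q,x,\nu)$, where $q\in Q$, $x\in K$ and $\nu$ is a valuation of $\dn x$ at $q$. It has an edge from $(q,x,\nu)$ to $(q',u,\nu')$ if $\nu$ and $\nu'$ fit some round from $q$ to $q'$ in which $\pi(u)=x$ and
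\[
\nu'(w)\le H(\nu(\pi(w)))\quad\text{for all } w\in\dn u \text{ with } \pi(w)\in\dn x .
\]
Then every vertex of $\GG_H$ reaches only finitely many vertices.
\end{lemma}

\begin{proof}
Call $\nu(x)$ the \emph{value} of $(q,x,\nu)$. Only finitely many vertices have value at most a given number. An edge from a vertex of value $a$ leads to a vertex of value at most $H(a)$. So $\GG_H$ is finitely branching.

Let $\GG^j$ be the subgraph induced by the vertices with $|\dn x|\le j$. We prove the claim for $\GG^j$ by induction on $j$. The graph $\GG^0$ is empty, and $\GG^k=\GG_H$.

Suppose that a vertex of $\GG^j$ reaches infinitely many vertices in $\GG^j$. By K\"onig's lemma, $\GG^j$ has an infinite path of distinct vertices $(q_t,x_t,\nu_t)$. Their values tend to infinity. Choose a witnessing round for each edge. In this sequence of rounds, $(x_t)$ is an active lower thread. Hence there are a time $t_0$ and a floor $(L_t)_{t\ge t_0}$ such that all members of $L_t$ are strictly below $x_t$. Let $(z_t)$ be its strict chain. The natural numbers $\nu_t(z_t)$ form a monotone sequence that changes infinitely often. So they tend to infinity.

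Fix $T\ge t_0$. Put $w_T=z_T$, and $w_t=\pi(w_{t+1})$ for $t_0\le t<T$. Then $w_t\in L_t$, so $w_t\prec x_t$. The triples $(q_t,w_t,\nu_t|_{\dn w_t})$ form a path in $\GG^{j-1}$, because the conditions on edges are inherited by restrictions. This path starts in one of at most $k$ vertices, which do not depend on $T$, and ends in a vertex of value $\nu_T(z_T)$. As $T$ is arbitrary, one of these starting vertices reaches infinitely many vertices in $\GG^{j-1}$. This contradicts the induction hypothesis.
\end{proof}

\subsection{Upper threads}

A \emph{configuration} is a triple $c=(q,y,\nu)$, where $y$ is disputed at $q\in Q$ and $\nu$ is a valuation of all of $K$ at $q$. An \emph{instance over $c$} is an $F$-instance $\mu$ of a rule whose head has the predicate of $q$ and receives the values $\nu$. It induces a preorder on the variables of the rule. For a non-decreasing function $\Phi$, a cut $E$ of this preorder is \emph{$\Phi$-wide} if
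\[
\min_{V\notin E}\mu(V)>\Phi\bigl(\max_{U\in E}\mu(U)\bigr).
\]
If $\mu(V)\le F(\mu(U))$, then no $F$-wide cut separates $U$ from $V$. Formulas contain no negation. Therefore (B2) holds whenever Builder plays the rule and preorder of $\mu$ and marks only $F$-wide cuts.

Let $M$ be a set of cuts. A configuration $(q',v,\nu')$ is a \emph{$(\mu,M)$-successor} of $c$ if there is a round from $q$ to $q'$ in which Builder plays the rule and preorder of $\mu$, $M_y=M$, $\sigma(v)=y$, and $\mu$ gives the values $\nu'$ to the chosen body atom. In this round the sets $M_{y'}$ for $y'\ne y$ may be any that make the move legal.

\begin{definition}[Closed set]
A set $X$ of configurations is \emph{closed} if the following holds for each $c=(q,y,\nu)\in X$ and each instance $\mu$ over $c$. There is a set $M$ of $F$-wide cuts, one of which separates $S_y$ from $y$, such that all $(\mu,M)$-successors of $c$ belong to $X$. \eod
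\end{definition}

A union of closed sets is closed. Let $W$ be the largest closed set.

\begin{lemma}\label{lem:closed}
Let $n\ge1$ and $\nu_n=(0,n,0,\dots,0)$. If $(q_0,1,\nu_n)\in W$, then $\goal(\nu_n)$ is not $F$-derivable.
\end{lemma}

\begin{proof}
Otherwise Builder can follow a finite derivation tree of this atom. He maintains the invariant that $(q,y,\nu)\in W$ for every disputed $y$, where $q$ is the current pair and $\nu$ is the tuple at the current node of the tree. He plays the rule and preorder of the instance used at that node. For each disputed $y$ he takes as $M_y$ the set provided by the closedness of $W$. This move satisfies (B1) and (B2).

Prover's answer selects a child of the node. For each new disputed $v$, the new configuration is a successor of the configuration of $\sigma(v)$, so the invariant is preserved. The play eventually reaches a leaf, where Prover cannot move. This is impossible, as her strategy is winning.
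\end{proof}

A \emph{germ} is a triple $(q,y,\eta)$, where $y$ is disputed at $q$ and $\eta$ is a valuation of $S_y$. The germ of a configuration $(q,y,\nu)$ is $(q,y,\nu|_{S_y})$. A germ is \emph{good} if there is $B\in\Nat$ such that $W$ contains every configuration $(q,y,\nu)$ with this germ and with $\nu(y)>B$. The least such $B$ is its \emph{threshold}. A germ that is not good is \emph{bad}.

\begin{lemma}\label{lem:good}
Every germ is good.
\end{lemma}

\begin{proof}
Let $\Phi(a)$ be the maximum of $a$, $F(a)$ and the thresholds of the good germs with $\max\eta\le a$. There are finitely many such germs, so $\Phi$ is well defined. It is non-decreasing, and $\Phi$-wide cuts are $F$-wide. Let $H$ be the $m$-fold iterate of $\Phi$. For every instance $\mu$,
\begin{equation}\label{eq:narrow}
\text{if no $\Phi$-wide cut separates $U$ from $V$, then }\mu(V)\le H(\mu(U)).
\end{equation}
This is clear if $\mu(V)\le\mu(U)$. Otherwise, $\mu$ takes at most $m$ values from $\mu(U)$ to $\mu(V)$, and consecutive ones $a<a'$ satisfy $a'\le\Phi(a)$.

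We say that there is a \emph{step} from a germ $\gamma=(q,y,\eta)$ to a germ $\gamma'=(q',v,\eta')$ if some configuration with germ $\gamma$ has a $(\mu,M)$-successor with germ $\gamma'$, where $M$ is the set of \emph{all} $\Phi$-wide cuts of $\mu$. We regard the witnessing round as part of the step. The valuations $\eta$ and $\eta'$ fit this round. The step is \emph{falling} if $v\prec y$.

\medskip\noindent
\emph{Claim 1. For each germ $\gamma$, some number $a_\gamma$ bounds all values in all germs reachable from $\gamma$ by zero or more steps.}

By (P2) and (\ref{eq:narrow}), in each step every $u\in S'_v$ satisfies $\pi(u)\in S_y$ and $\eta'(u)\le H(\eta(\pi(u)))$. Consider a sequence of steps through germs $(q^t,y_t,\eta_t)$, $0\le t\le T$, that starts in $\gamma$. Take $u_T\in S_{y_T}$ and put $u_t=\pi(u_{t+1})$ for $t<T$. Then $u_t\in S_{y_t}$, and hence $\dn u_t\subseteq S_{y_t}$. The triples $(q^t,u_t,\eta_t|_{\dn u_t})$ form a path in $\GG_H$. It starts in one of at most $k$ vertices determined by $\gamma$. Lemma~\ref{lem:lower} therefore bounds $\eta_T(u_T)$ in terms of $\gamma$ alone.

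\medskip\noindent
\emph{Claim 2. From each bad germ $\gamma$, some sequence of steps whose last step is falling leads to a bad germ.}

Suppose not. Let $X$ consist of the configurations $(q,y,\nu)$ whose germ is reachable from $\gamma$ and which satisfy $\nu(y)>H(a_\gamma)$. We show that $X\cup W$ is closed. Take $(q,y,\nu)\in X$ and an instance $\mu$ over it, and let $M$ be the set of all $\Phi$-wide cuts. The values on $S_y$ are at most $a_\gamma$. By (\ref{eq:narrow}), applied to a greatest element of $S_y$ and to $y$, some cut in $M$ separates $S_y$ from $y$.

Let $(q',v,\nu')$ be a $(\mu,M)$-successor. Its germ $(q',v,\eta')$ is reachable from $\gamma$. If $y\preceq v$, then $\nu'(v)\ge\nu(y)$, so the successor is in $X$. If $v\prec y$, then its germ is good by our supposition. By (P1) we have $\nu'(v)>\Phi(\max\eta')$, and $\Phi(\max\eta')$ is at least the threshold of this germ. So the successor is in $W$.

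Thus $X\cup W$ is closed, and $X\subseteq W$. Then $\gamma$ is good, which is a contradiction.

\medskip
Now suppose that a bad germ $\gamma$ exists. Repeated use of Claim~2 gives an infinite sequence of steps from $\gamma$, through germs $(q^t,y_t,\eta_t)$, with infinitely many falling steps. In the corresponding sequence of rounds, $(y_t)$ is an active upper thread. So there is a floor below it, and its strict chain satisfies $z_t\in S_{y_t}$ for all large $t$. The numbers $\eta_t(z_t)$ form a monotone sequence that changes infinitely often. By Claim~1 they lie in $\{0,\dots,a_\gamma\}$, which is impossible.
\end{proof}

The configurations $(q_0,1,\nu_n)$, $n\ge1$, all have the same germ. By Lemma~\ref{lem:good} they belong to $W$ for all large $n$. By Lemma~\ref{lem:closed}, only finitely many atoms $\goal(\nu_n)$ are $F$-derivable. As $F$ was arbitrary, $\NN$ is limited.

\section{Winning Strategies for Builder}\label{sec:complete}

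We now assume that Prover does not win. By Proposition~\ref{prop:solve}, Builder has a winning strategy with finite memory. Fix one, and let $Q$ now denote its finite set of pairs of a position and a memory state. We construct derivations with arbitrarily large goal values. The main difficulty is that one function $F$ must serve for all of them.

\subsection{Levels}

A \emph{level assignment} for a position is a map $\lambda:K\to\Nat$ such that $\lambda(0)=0$, $x\preceq y$ implies $\lambda(x)\le\lambda(y)$, and
\[
S_y=\{x:\lambda(x)\le\lambda(y)-2\}\quad\text{for all }y\in K.
\]
In particular, $y$ is disputed iff $\lambda(y)\ge2$. The next lemma extends levels through a round. Its formula is modeled on McShane's extension of Lipschitz functions \cite{McS34}.

\begin{lemma}\label{lem:extend}
Let $\lambda$ be a level assignment for a position, and consider a legal move of Builder there. Then $\lambda$ extends to the variables of the chosen rule so that:
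\begin{enumerate}
\item $U\preceq V$ implies $\lambda(U)\le\lambda(V)$;
\item if no marked cut separates $U$ from $V$, then $\lambda(V)\le\lambda(U)+1$;
\item for each body atom, Prover has a legal answer choosing that atom such that $\lambda$ induces a level assignment for the new position and, for all its arguments $u$ and disputed arguments~$v$,
\begin{align}
\lambda(\pi(u))&\le\lambda(u), &&\text{strictly if }\pi(u)\prec u,\label{eq:pi}\\
\lambda(v)&\le\lambda(\sigma(v)), &&\text{strictly if }v\prec\sigma(v).\label{eq:sigma}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
For a disputed head argument $y$ and a variable $U$, let $\delta(y,U)=\lambda(y)$ if $y\preceq U$, and $\delta(y,U)=\lambda(y)-1$ otherwise. For a head argument $x$, let $\psi(x,U)=\lambda(x)$ if $U\preceq x$. If $x\prec U$, let
\[
\psi(x,U)=\max\bigl(\{\lambda(x)+1\}\cup\{\delta(y,U):\text{some cut in $M_y$ separates $x$ from $U$}\}\bigr).
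\]
Thus $\psi(x,U)\ge\lambda(x)$, and $\psi(x,U)$ is non-decreasing in $U$. Put $\lambda^*(U)=\min_x\psi(x,U)$, where $x$ ranges over the head arguments.

We check that $\lambda^*(y)=\lambda(y)$ for every head argument $y$. Since $\psi(y,y)=\lambda(y)$, it suffices to show $\psi(x,y)\ge\lambda(y)$ for all $x$. This is clear if $y\preceq x$, and also if $x\prec y$ and $\lambda(x)\ge\lambda(y)-1$. In the remaining case $x\in S_y$, and (B1) gives $\psi(x,y)\ge\delta(y,y)=\lambda(y)$. From now on we write $\lambda$ for $\lambda^*$.

\emph{1)} This follows from the monotonicity of $\psi$ in its second argument.

\emph{2)} By the hypothesis, a marked cut that separates $x$ from $V$ also separates $x$ from $U$. Moreover $\delta(y,V)\le\delta(y,U)+1$ and $\lambda(x)\le\psi(x,U)$. Hence $\psi(x,V)\le\psi(x,U)+1$ for all $x$.

\emph{3)} Put $S'_v=\{u:\lambda(u)\le\lambda(v)-2\}$. Let $\pi(u)$ be a head argument with $\psi(\pi(u),u)=\lambda(u)$. Then (\ref{eq:pi}) holds.

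Let $v$ be disputed, so that $\beta=\lambda(v)\ge2$. Let $x$ be a $\preceq$-greatest head argument with $\lambda(x)\le\beta-2$. It exists since $\lambda(0)=0$. We have $\psi(x,v)\ge\beta>\lambda(x)+1$. So there are a disputed $y$ and a cut $E\in M_y$ that separates $x$ from $v$, with $\delta(y,v)\ge\beta$. Put $\sigma(v)=y$. The inequality $\delta(y,v)\ge\beta$ is exactly (\ref{eq:sigma}).

For (P1), we show that $S'_v\subseteq E$. Let $u\notin E$ and let $x'$ be a head argument. If $x'\preceq x$, then $E$ separates $x'$ from $u$, so $\psi(x',u)\ge\lambda(y)-1\ge\beta-1$. If $x\prec x'$, then $\psi(x',u)\ge\lambda(x')\ge\beta-1$. Hence $\lambda(u)\ge\beta-1$, and $u\notin S'_v$.

For (P2), let $u\in S'_v$. Then $\lambda(\pi(u))\le\beta-2\le\lambda(y)-2$, so $\pi(u)\in S_y$. If a cut in $M_y$ separated $\pi(u)$ from $u$, we would have $\lambda(u)=\psi(\pi(u),u)\ge\lambda(y)-1\ge\beta-1$, which is false.
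\end{proof}

For $n\ge2$ we build a tree $T_n$. Each node carries a pair $q\in Q$ and a level assignment for its position. The root carries the initial pair and the levels $(0,n,0,\dots,0)$. At each node, take the move of Builder's strategy and extend the levels by Lemma~\ref{lem:extend}. Create one child for each body atom, using the answer given by that lemma. Every branch is then a play following Builder's strategy.

By (\ref{eq:sigma}), no argument in $T_n$ has level above $n$. By (\ref{eq:pi}) and (\ref{eq:sigma}), an infinite branch would have no active thread, so Prover would win it. Hence there is no infinite branch, and $T_n$ is finite by K\"onig's lemma.

\subsection{Bounds on chains}

We next bound the length of chains of low level, independently of $n$. Finite chains along a segment of a branch are defined like infinite ones.

\begin{lemma}\label{lem:branch}
Let $d(\ell)=k\,|Q|\,(\ell+3)^k$. A chain along a segment of a branch of $T_n$, all of whose arguments have level at most $\ell$, has at most $d(\ell)$ strict steps.
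\end{lemma}

\begin{proof}
Put $\bar\lambda=\min(\lambda,\ell+2)$. Suppose that the chain $(z_t)$ has more than $d(\ell)$ strict steps. Then two of them start at times $i<j$ that have the same pair in $Q$, the same truncated levels $\bar\lambda$, and $z_i=z_j$.

Follow the branch up to time $i$, and then repeat rounds $i,\dots,j-1$ forever. This is a legal play that follows Builder's strategy, since neither legality nor the strategy refers to levels. The truncated levels and the chain extend periodically, and the extended chain is strict. In every round, (\ref{eq:pi}) and (\ref{eq:sigma}) hold for $\bar\lambda$, except that strictness may be lost when both sides equal $\ell+2$.

For $t\ge i$ let $L_t$ be the set of arguments with $\bar\lambda\le\ell$. These sets are initial segments, they contain the chain, and $\pi(L_{t+1})\subseteq L_t$ by (\ref{eq:pi}). So they form a floor.

Along every thread, $\bar\lambda$ is monotone and hence eventually constant. If the thread is active, the constant must be $\ell+2$. For an active lower thread this gives $x_t\notin L_t$ for all large $t$. For an active upper thread it gives $L_t\subseteq S_{y_t}$ for all large $t$: at the node of $T_n$ of which time $t$ is a copy, $y_t$ has level at least $\ell+2$, so $S_{y_t}$ contains all arguments of level at most $\ell$. Thus the floor lies below every active thread, and Prover wins the play. This contradicts the choice of Builder's strategy.
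\end{proof}

A sequence of comparisons can also move up and down the tree. An \emph{occurrence} is a pair $(s,U)$, where $s$ is a node of $T_n$ and $U$ is a variable of the rule played at $s$. We draw an arc from $(s,V)$ to $(s,U)$ when $U\preceq V$, and call it \emph{strict} when $U\prec V$. For each child $s'$ of $s$ and each $i\in K$, we also draw arcs in both directions between argument $i$ of the corresponding body atom at $s$ and argument $i$ of the head at $s'$. We call these arcs \emph{links}. Levels agree across links and do not increase along arcs. The \emph{height} $h(o)$ of an occurrence $o$ is the supremum of the number of strict arcs on a walk that starts in $o$.

There is a map $\rho$ from occurrences to rational numbers that agrees across links and, at each node, orders the variables exactly as $\preceq$ does. We construct it from the root downwards. At a child, the values of the head variables are prescribed, and they are in the correct order by the definition of a round. The other variables can be inserted because the rationals are dense and unbounded.

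Along arcs $\rho$ does not increase, and along strict arcs it decreases. All occurrences of $Z$ are connected by links and have the least value of $\rho$. So they have height $0$.

\begin{lemma}\label{lem:height}
There is a non-decreasing function $R:\Nat\to\Nat$, independent of $n$, such that $h(o)\le R(\lambda(o))$ for every occurrence $o$ in $T_n$.
\end{lemma}

\begin{proof}
Let $b\ge1$ bound the number of body atoms in a rule. For a level $\ell$, put $J=2d(\ell)+4$ and $R(\ell)=m\,(b+1)^{J^2}$. Suppose that a walk from an occurrence of level $\ell$ has more than $R(\ell)$ strict arcs. All its occurrences have level at most $\ell$. Each node has at most $m$ occurrences. So we can select $(b+1)^{J^2}$ occurrences on the walk that lie at distinct nodes and have distinct values of $\rho$.

A \emph{comb} of length $j$ consists of selected occurrences $o_1,\dots,o_j$ and nodes $s_1,\dots,s_j$ with the following properties. Each $o_i$ lies in the subtree of $s_i$. For $i<j$, the node $s_{i+1}$ is a proper descendant of $s_i$, and $o_i$ lies outside the subtree of the child of $s_i$ that leads to $s_{i+1}$.

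A subtree with at least $(b+1)^{j-1}$ selected occurrences contains a comb of length $j$. This is clear for $j=1$. For $j>1$, let $s_1$ be the lowest common ancestor of these occurrences. The subtree of some child of $s_1$ contains at least $((b+1)^{j-1}-1)/b\ge(b+1)^{j-2}$ of them, and it does not contain all of them. Choose $o_1$ among those outside it, and apply induction inside it.

We thus have a comb of length $J^2$. A subsequence of a comb is a comb. By the Erd\H os--Szekeres theorem, there is a comb of length $J$ for which $\rho(o_1),\dots,\rho(o_J)$ is strictly monotone.

Fix $i<J$. The part of the walk between $o_i$ and $o_{i+1}$ crosses every tree edge between $s_i$ and $s_{i+1}$. Its first crossings of these edges occur in the order in which the edges lie on the tree path from its start to its end. Each crossing uses a link, and so names a head argument at the lower end of the edge. Read from top to bottom, these arguments form \emph{block $i$}. Their values under $\rho$ lie between $\rho(o_i)$ and $\rho(o_{i+1})$, and vary monotonically in the direction from the former to the latter.

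Consequently, blocks $1,\dots,J-1$ concatenate to a chain along a branch, with all levels at most $\ell$. The blocks $1,3,\dots,J-1$ have pairwise disjoint sets of values. So the chain has at least $J/2-1>d(\ell)$ strict steps, contrary to Lemma~\ref{lem:branch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:game}]
If Prover wins, then $\NN$ is limited by Section~\ref{sec:sound}. Otherwise, consider the trees $T_n$, and put
\[
F(a)=R(a+1)+a+1,\qquad \mu(o)=h(o)+\lambda(o).
\]
The function $F$ is non-decreasing and does not depend on $n$. The map $\mu$ agrees across links and gives $Z$ the value $0$. At each node, $U\preceq V$ implies $\mu(U)\le\mu(V)$, and $U\prec V$ implies $\mu(U)<\mu(V)$. If no marked cut separates $U$ from $V$, then Lemmas~\ref{lem:extend} and~\ref{lem:height} give
\[
\mu(V)\le R(\lambda(U)+1)+\lambda(U)+1=F(\lambda(U))\le F(\mu(U)).
\]
So every comparison that is true in the reading of (B2) is true under $\mu$. Hence $\mu$ is an $F$-instance at every node, and $T_n$ becomes a finite derivation tree. At the root, the arguments other than $1$ are equivalent to $Z$, and argument $1$ has level $n$. The tree therefore derives $\goal(0,n',0,\dots,0)$ for some $n'\ge n$. As $n$ is arbitrary, $\NN$ is not limited.
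\end{proof}

\section{Deciding Finiteness}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{th:main}
The finiteness problem for Datalog programs under finiteness and monotonicity constraints is decidable and \EXP-complete. It is \EXP-hard already for programs without constants, one finiteness constraint and no monotonicity constraint. It is decidable in polynomial time if the arities, the number of variables per rule and the number of constants are bounded.
\end{theorem}

\begin{proof}
Both upper bounds follow from Proposition~\ref{prop:red}, Theorem~\ref{th:game} and Proposition~\ref{prop:solve}.

For hardness we use the program complexity of Datalog \cite{DEGV01}: it is \EXP-complete to decide whether a given Datalog program $\Pi$, with constants $0,1$ and no base predicates, derives a nullary atom $\mathit{acc}$. Replace $0$ and $1$ by new variables $X_0$ and $X_1$, and give every atom these two additional leading arguments. Then add the base atoms $\mathit{fin}(X_0)$ and $\mathit{any}(X_1)$ to every body. The only constraint is $\mathit{fin}:\emptyset\fc1$.

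Let $a_0\ne a_1$, with $\mathit{fin}(a_0)$ and $\mathit{any}(a_1)$. The derivations with leading arguments $a_0,a_1$ are copies of the derivations of $\Pi$. So $\mathit{acc}(a_0,a_1)$ is derived iff $\Pi$ derives $\mathit{acc}$. If $\Pi$ does, then $\mathit{acc}$ is infinite when $\mathit{fin}$ is a singleton and $\mathit{any}$ is infinite. If $\Pi$ does not, then every derived $\mathit{acc}$-atom has the form $\mathit{acc}(a,a)$ with $\mathit{fin}(a)$, so $\mathit{acc}$ is finite. As \EXP\ is closed under complement, hardness follows.
\end{proof}

\begin{corollary}\label{cor:fc}
Given $\PP$, $\CC$ and a finiteness constraint $g:I\fc j$ on a derived predicate, it is \EXP-complete to decide whether the constraint holds in $\MM(\PP\cup D)$ for all legal $D$.
\end{corollary}

\begin{proof}
Take a new unary base predicate $\mathit{sel}$ and declare it finite. Add a rule with head $\out(X_j)$ whose body consists of $g(X_1,\dots,X_n)$ and the atoms $\mathit{sel}(X_i)$, $i\in I$. Since $\mathit{sel}$ can be any finite set, $\out$ is finite iff the constraint always holds. For hardness, use $\mathit{acc}:\emptyset\fc2$ in the previous proof.
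\end{proof}

The assumed constraints must concern base predicates; otherwise the problem is undecidable. To see this, take Datalog queries $g_1,g_2$ of equal arity and add the rules $\out_i(Y)\leftarrow g_i(\bar X),\mathit{sel}(\bar X),\mathit{any}(Y)$, with new unconstrained base predicates. If $g_1$ is contained in $g_2$, then finiteness of $\out_2$ implies finiteness of $\out_1$. If not, the implication fails when $\mathit{sel}$ holds a single tuple of $g_1\setminus g_2$ and $\mathit{any}$ is infinite. Containment of Datalog queries is undecidable \cite{Shm93}.

\section{Programs with Function Symbols}\label{sec:lp}

Let $\PP$ now be a program with function symbols. It is \emph{terminating} if $\MM(\PP\cup D)$ is finite for every finite set $D$ of ground base facts, which may contain complex terms. An argument $p[i]$ is \emph{limited} if it takes finitely many values in each of these models. The following abstraction is that of \cite{RBS87}, extended with a set $A$ of derived arguments already known to be limited.

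\begin{definition}[Relationally finite program]
For a term $t$, let $\hat t$ be a new variable if $t$ is complex, and $t$ itself otherwise. The Datalog program $\PP_A$ is obtained by changing each rule of $\PP$ as follows.
\begin{enumerate}
\item Replace each argument $t$ of each atom by $\hat t$.
\item For each complex subterm $t=f(t_1,\dots,t_n)$ of the original rule, add the base atom $e_f(\hat t_1,\dots,\hat t_n,\hat t\,)$ to the body.
\item For each head term $t$ that fills an argument in $A$, add the base atom $\mathit{lim}(\hat t\,)$ to the body.
\end{enumerate}
The set $\CC_\PP$ declares $\mathit{lim}$ and the base predicates of $\PP$ finite. For each $n$-ary function symbol $f$, it contains $e_f:\{1,\dots,n\}\fc n+1$, and $e_f:i<n+1$ for $1\le i\le n$.

A derived argument is \emph{relationally finite} with respect to $A$ if it takes finitely many values in $\MM(\PP_A\cup D)$ for every $D$ that is legal for $\CC_\PP$. The program is \emph{relationally finite} with respect to $A$ if all its derived arguments are. \eod
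\end{definition}

The constraints on $e_f$ express the two facts about terms stated in the Introduction. Thus the relationally finite programs are exactly those whose termination follows from these facts, the finiteness of the database and the limitedness of $A$.

\begin{theorem}\label{th:lp}
Let $\PP$ be a program and $A$ a set of its derived arguments.
\begin{enumerate}
\item The set of relationally finite arguments contains $A$ and is computable in exponential time.
\item If all arguments in $A$ are limited, then so are all relationally finite arguments. In particular, if $\PP$ is then relationally finite, it is terminating.
\item Deciding whether $\PP$ is relationally finite is \EXP-complete, even for $A=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1)} In $\PP_A$, the arguments in $A$ take values in the finite relation $\mathit{lim}$. To compute the set, apply Corollary~\ref{cor:fc} to each constraint $p:\emptyset\fc i$.

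\emph{2)} Let $D$ be a finite set of base facts. Extend it to a database $D'$ whose domain is the set of all ground terms. Interpret $e_f$ as the graph of $f$, and $\mathit{lim}$ as the finite set of values that the arguments in $A$ take in $\MM(\PP\cup D)$. With the subterm order, $D'$ is legal. By induction on derivations, $\MM(\PP\cup D)\subseteq\MM(\PP_A\cup D')$.

\emph{3)} Membership follows from the first item. For hardness, add the rules $\mathit{nat}(0)\leftarrow\mathit{acc}$ and $\mathit{nat}(s(X))\leftarrow\mathit{nat}(X)$ to the program $\Pi$ from the proof of Theorem~\ref{th:main}. If $\Pi$ derives $\mathit{acc}$, the result is not terminating, and so it is not relationally finite. Otherwise $\mathit{nat}$ is empty on every database, and the other derived predicates range over $\{0,1\}$.
\end{proof}

\begin{example}\label{ex:ack2}
Program $P_{\ref{ex:ack}}$ is relationally finite with respect to $\emptyset$. In a legal database, each element has finitely many $e_s$-successors and finitely many $e_s$-predecessors. The lexicographic order on pairs induced by $\sqsubset$ is well founded. Induction along it, using rules $r_4$--$r_6$, shows that each pair $(a,a')$ has finitely many $a''$ with $\mathtt{ack}(a,a',a'')$. Hence rules $r_1$--$r_3$ produce from each $\mathtt{call}$-atom finitely many others, all lexicographically smaller. By K\"onig's lemma $\mathtt{call}$ is finite, and then so is $\mathtt{ack}$.

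An argument ranking bounds the depth of terms by the depth of the input plus a constant. So $\mathtt{call}[2]$ and $\mathtt{ack}[3]$ are not restricted, and $P_{\ref{ex:ack}}$ is not argument-restricted. Nor is it $\Gamma$-acyclic, since rules $r_4$ and $r_3$ give a cycle through these two arguments that spells $\mathtt s$ in the propagation graph of \cite{CGST15}. \eod
\end{example}

The abstraction ignores clashes between function symbols and the exact sizes of terms, which other criteria exploit. Their conclusions can be supplied through $A$. By Theorem~\ref{th:lp}, the combined test accepts every program accepted by the criterion that supplies $A$.

That criterion must be sound. In this respect, the second condition in the definition of limited terms in the arXiv version of \cite{CGST15} needs care. For the rules $\mathtt{p(X,Y)\leftarrow b(X,Y)}$ and $\mathtt{p(f(a),g(X,Y))\leftarrow p(X,Y)}$, it infers that $\mathtt p[2]$ is limited from the fact that $\mathtt p[1]$ is, although $\mathtt p[2]$ grows forever.

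Finally, the criterion applies to programs with disjunction and negation through the standard version $st(\PP)$, which drops negative literals and splits disjunctive heads. Every stable model of $\PP$ is contained in the minimum model of $st(\PP)$ \cite{CGST15}. So if $st(\PP)$ is relationally finite with respect to a set of its limited arguments, then $\PP$ has finitely many stable models on each finite database, all of them finite.

\section{Conclusion}

We have shown that finiteness of Datalog queries under finiteness constraints is decidable, which settles the problem left open by Sagiv and Vardi. The problem is \EXP-complete, and remains so when monotonicity constraints are added. For bottom-up evaluation with function symbols, one algorithm thus recognizes every program whose termination follows from the relational abstraction.

The abstraction cannot be strengthened freely, since functional dependencies make the problem undecidable \cite{SV89}. Two questions remain. Our monotonicity constraints refer to orders in which each element has finitely many predecessors, and the proof does not cover arbitrary partial orders. Moreover, the argument of Section~\ref{sec:sound} gives no explicit bound on the size of the minimum model. Example~\ref{ex:ack} shows that no primitive recursive bound exists.

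\end{document}
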